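# A direct proof that Broad Infinity is equivalent to Mahlo's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. B. Levy proved that, given the axiom of choice or its weak form WISC, his scheme of Broad Infinity is equivalent to Powerset together with Mahlo's principle ("Ord is Mahlo"). His proof passes through four intermediate schemes. We give a direct proof, about a page long, in the same weak base theory. For a suitable arity function, the ordinals occurring inside the members of any set supplied by Broad Infinity already form the required regular ordinal. We also weaken the choice hypothesis, and recover Levy's other equivalents of Broad Infinity.

## 1. The theorem

### Setting

We work in Levy's base theory [4, §3.1]. It is a classical first-order theory with these axioms:

- Extensionality for sets, and "anything with an element is a set";
- Union, and the existence of $0,1,2$;
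- Replacement for all formulas, which may contain extra predicate symbols.

Urelements and ill-founded sets are allowed. Powerset, Infinity, Foundation, Collection and Choice (AC) are not assumed. Pairing, Separation, Cartesian products, and transfinite induction and recursion on the von Neumann ordinals are available by the usual proofs.

Classes are given by formulas with parameters, and statements about all classes are schemes. Pairs are Kuratowski pairs, and functions are sets of pairs. We write $g:A\rightharpoonup B$ for a partial function.

Let $F$ be a class function assigning a set $F(x)$, its *arity*, to every object $x$. A set $X$ is **$F$-closed** if
$$\emptyset\in X,\qquad\text{and}\qquad \langle x,y\rangle\in X\ \text{ whenever } x\in X \text{ and } y:F(x)\to X .$$

> **Broad Infinity** (Levy's Simple Broad Infinity). For every such $F$ there is an $F$-closed set.

A limit ordinal $\kappa>0$ is *regular* if $\sup f<\kappa$ for all $\alpha<\kappa$ and $f:\alpha\to\kappa$.

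> **Mahlo's principle.** For every class function $h:\mathrm{Ord}\to\mathrm{Ord}$ there is a regular limit ordinal $\kappa$ closed under $h$, that is, with $h(\alpha)<\kappa$ for all $\alpha<\kappa$.

A *cover* of a set $K$ is a family $(B_i)_{i\in K}$ of nonempty sets. A *WISC* (weakly initial set of covers) for $K$ is a set $\mathcal S$ of covers of $K$ with the following property: for every cover $(B_i)_{i\in K}$ there are $(S_i)_{i\in K}\in\mathcal S$ and a family of functions $(f_i:S_i\to B_i)_{i\in K}$. *Global WISC* provides a class function that assigns a WISC to every set.

**Theorem 1** (Levy). *Assume AC or Global WISC. Then Broad Infinity is equivalent to Powerset together with Mahlo's principle. The implication from right to left needs no choice.*

### Previous work

To my knowledge, the only previous proof of Theorem 1 is Levy's. Its forward direction, outlined in [4, §2.7], is the chain

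> Simple Broad Infinity ⇒ Full Broad Infinity ⇒ Broad Derivation Set ⇒ Broad Set Generation ⇒ Broad Supgeneration ⇒ Mahlo's principle.

That proof constructs inductively generated classes and partial class functions, and uses recursive injective encodings between classes of trees. It then rewrites a system of rules using WISC and compares two transfinite iterations. Finally it obtains regularity from a minimality argument.

### What is new

Section 2 proves Theorem 1 directly, using no result of [4]. The forward direction needs none of the intermediate schemes. It does not form a least $F$-closed set, and it uses no induction or recursion on trees. We write down one arity function, take any closed set, and read off the regular ordinal. Section 2 is the whole proof.

The later sections are complements. Section 3 weakens the hypothesis.

**Theorem 2.** *Theorem 1 holds assuming only that every ordinal has a WISC.*

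In particular, Broad Infinity and Mahlo's principle are equivalent over ZF + WISC. Levy gets that case by showing that WISC and Global WISC agree in ZF, but over the base theory his proof assumes the global form.

Section 4 gives short proofs of Levy's equivalences for the other Broad principles. We do not treat their "Wide" analogues in [4], which are theorems of ZFC and are not part of Theorem 1.

**Credit.** Using WISC to show that a supremum of ordinals attached to trees has large cofinality is an idea from van den Berg's proof that WISC yields arbitrarily large regular cardinals [1, Theorem 5.1]. The "selectors" below are essentially the formulation of WISC used by Karagila [3]. The converse direction is the standard closure argument, as in [4] and in the set-theoretic model of Dybjer and Setzer [2], applied directly to $F$.

## 2. Proof of Theorem 1

### 2.1. Broad Infinity implies Powerset and Mahlo's principle

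Assume Broad Infinity.

**Powerset and Infinity.** Let $K$ be a set, and let $X$ be closed for the constant arity $K$. The map $y\mapsto\langle\emptyset,y\rangle$ injects $X^K$ into $X\setminus\{\emptyset\}$. So $X^K$ is a set, and $X$ has an element besides $\emptyset$. Hence $\{y^{-1}(\{\emptyset\}):y\in X^K\}$ is the power set of $K$.

For $K=\emptyset$, the map $x\mapsto\langle x,\emptyset\rangle$ injects $X$ into $X\setminus\{\emptyset\}$. Iterating it from $\emptyset$ injects the finite ordinals into $X$, so $\omega$ is a set.

**Height.** Since $\omega$ is a set, each object $x$ has a transitive closure $\operatorname{tc}(x)$: the set of its elements, their elements, and so on. Put
$$\|x\|=\operatorname{tc}(x)\cap\mathrm{Ord}.$$
This is a transitive set of ordinals, hence an ordinal. If $y$ is a function and $z=\langle x,y\rangle$, then $\operatorname{tc}(z)$ includes the domain and the range of $y$. Therefore
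$$\alpha<\|z\|\ \text{ for every ordinal }\alpha\in\operatorname{dom}y,\qquad \|b\|\le\|z\|\ \text{ for every } b\in\operatorname{ran}y. \tag{1}$$

**Selectors.** Call a set $W$ a *selector for $\alpha$* if, for every set $X$ and every family $(B_i)_{i<\alpha}$ of nonempty subsets of $X$, some $g:W\rightharpoonup X$ has range meeting every $B_i$.

Under AC, $\alpha$ is a selector for itself. If $\mathcal S$ is a WISC for $\alpha$, then
$$\{\langle i,a\rangle : i<\alpha,\ a\in S_i\text{ for some }S\in\mathcal S\}$$
is a selector: take $S$ and $(f_i)$ as in the definition of WISC, and put $g\langle i,a\rangle=f_i(a)$ for $a\in S_i$. So either hypothesis of Theorem 1 gives a class function assigning a selector $W_\alpha$ to each ordinal $\alpha$.

**The main step.** Given $h:\mathrm{Ord}\to\mathrm{Ord}$, define
$$F(x)=\bigcup_{\alpha\le\|x\|}\bigl(\{\alpha,h(\alpha)\}\cup W_\alpha\bigr). \tag{2}$$
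Let $X$ be any $F$-closed set, and let
$$\kappa=\{\alpha\in\mathrm{Ord}:\alpha\le\|x\|\text{ for some }x\in X\}.$$
This is a nonzero ordinal.

Let $\alpha<\kappa$ and $f:\alpha\to\kappa$. Take $x\in X$ with $\alpha\le\|x\|$. The sets
$$B_i=\{b\in X: f(i)\le\|b\|\}\qquad(i<\alpha)$$
are nonempty, so some $g:W_\alpha\rightharpoonup X$ has range meeting all of them. Extend $g$ by the value $\emptyset$ to a function $y:F(x)\to X$. Then $z=\langle x,y\rangle$ lies in $X$. The domain of $y$ contains $\alpha$ and $h(\alpha)$, and its range meets every $B_i$. So (1) gives
$$\max\bigl(\alpha+1,\ h(\alpha),\ \sup f\bigr)\ \le\ \|z\|\ <\ \kappa .$$
This holds for every $\alpha<\kappa$ and every $f:\alpha\to\kappa$, including the zero function. The three terms on the left show that $\kappa$ is a limit ordinal, that it is closed under $h$, and that it is regular. ∎

### 2.2. Powerset and Mahlo's principle imply Broad Infinity

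Assume Powerset and Mahlo's principle.

**Bounding Lemma.** *For every class sequence of sets $(A_\alpha)_{\alpha\in\mathrm{Ord}}$ there is a limit ordinal $\kappa$ such that $\sup g<\kappa$ whenever $\alpha<\kappa$ and $g:A_\alpha\rightharpoonup\kappa$.*

*Proof.* For $g:A_\alpha\rightharpoonup\mathrm{Ord}$, the order type of $\operatorname{ran}g$ is determined by the relation
$$\{\langle a,b\rangle:g(a)\le g(b)\}\subseteq A_\alpha\times A_\alpha .$$
By Powerset and Replacement, these order types form a set. Let $h(\alpha)$ be their supremum, and let $\kappa$ be a regular limit ordinal closed under $h$. If $\alpha<\kappa$ and $g:A_\alpha\rightharpoonup\kappa$, then $\operatorname{ran}g$ has order type at most $h(\alpha)<\kappa$. By regularity, $\sup g<\kappa$. ∎

Given $F$, use Powerset to define sets
$$X_\alpha=\{\emptyset\}\cup\bigcup_{\beta<\alpha}\{\langle x,y\rangle: x\in X_\beta,\ y:F(x)\to X_\beta\}.$$
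They increase with $\alpha$, and at a limit they are the union of the earlier sets. Let $s(b)$ denote the least $\alpha$ with $b\in X_\alpha$. Take $\kappa$ from the lemma for $A_\alpha=\bigcup_{x\in X_\alpha}F(x)$.

Let $x\in X_\kappa$ and $y:F(x)\to X_\kappa$. Then $s(x)<\kappa$, and $s\circ y:A_{s(x)}\rightharpoonup\kappa$ is bounded below $\kappa$. So $x$ and all values of $y$ lie in a single $X_\beta$ with $\beta<\kappa$, and hence $\langle x,y\rangle\in X_\kappa$. Thus $X_\kappa$ is $F$-closed.

This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Assume Broad Infinity, and that every ordinal has a WISC. By §2.1, Powerset holds and every ordinal has a selector. What is missing is a definable choice of selectors. We obtain a sufficient substitute by Scott's device of minimizing rank.

Let $V_\beta=\bigcup_{\gamma<\beta}\mathcal P(V_\gamma)$, and let $V=\bigcup_\beta V_\beta$ be the class of pure well-founded sets. It is transitive, contains all ordinals, and contains each of its own subsets.

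**Claim.** *For each $\alpha$, some $V_\beta$ satisfies the definition of a selector for $\alpha$, restricted to sets $X\subseteq V$.*

*Proof.* Let $W$ be a selector for $\alpha$. The *kernel* of $g:W\rightharpoonup V$ is
$$\{\langle a,b\rangle\in(\operatorname{dom}g)^2:g(a)=g(b)\}.$$
These kernels form a subset of $\mathcal P(W\times W)$. Assign to each kernel the least $\gamma$ such that it is the kernel of some map $W\rightharpoonup V_\gamma$. Let $\beta$ be the supremum of these ordinals.

Every $g:W\rightharpoonup V$ then has the same kernel as some $g':W\rightharpoonup V_\beta$. So $g'(a)\mapsto g(a)$ is a well-defined partial function on $V_\beta$ with the same range as $g$. This proves the claim. ∎

Let $W_\alpha$ be the least such $V_\beta$, and define $F$ by (2). Every $F(x)$ is a subset of $V$. Hence if $X$ is $F$-closed, so is $X\cap V$. The main step of §2.1 now applies unchanged to $X\cap V$, and gives Mahlo's principle. The converse in §2.2 used no choice. ∎

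## 4. The other Broad principles

### Definitions

**Full Broad Infinity** concerns a class function that assigns to each $x$ a set-indexed family of sets $(K(x,i))_{i\in I(x)}$. It asserts that some set $X$ contains $\emptyset$, and contains $\langle x,\langle i,y\rangle\rangle$ whenever $x\in X$, $i\in I(x)$ and $y:K(x,i)\to X$.

**Broad Supgeneration** is the statement of the Bounding Lemma. Levy uses total functions, which makes no difference because we can extend by $0$. His "Full" version allows a set of domains for each $\alpha$. It reduces to ours by taking $A_\alpha$ to be their union.

Unfolding Levy's definition, a *(broad) rubric* on a class $C$ consists of a set $J$, set-valued class functions $L,I,K,P$, and a class function $r$. Its *plates* are the tuples $w=\langle j,u,i,v,p\rangle$ with
$$j\in J,\quad u:L(j)\to C,\quad i\in I(j,u),\quad v:K(j,u,i)\to C,\quad p\in P(j,u,i,v).$$
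Each plate has a *result* $r(w)\in C$. The rubric is *injective* if $r$ is injective.

For any tuple $w=\langle j,u,i,v,p\rangle$ in which $u$ and $v$ are functions, call their values the *entries* of $w$. If the entries lie in $\operatorname{dom}f$, put $f_*w=\langle j,f\circ u,i,f\circ v,p\rangle$. A rubric gives two operators, both monotone under inclusion:

- For $Y\subseteq C$, let $\Gamma(Y)$ be the class of results of plates with entries in $Y$.
- For a function $f$ with values in $C$, let $\Delta(f)$ be the function $w\mapsto r(f_*w)$. Its domain consists of those $w$ with entries in $\operatorname{dom}f$ for which $f_*w$ is a plate.

The remaining principles are as follows.

- **Broad Set Generation:** for every rubric, some set $Y\subseteq C$ satisfies $\Gamma(Y)\subseteq Y$.
- **Injective Broad Set Generation:** the same, for injective rubrics.
- **Broad Derivation Set:** for every rubric, some function $f$ from a set into $C$ satisfies $\Delta(f)\subseteq f$.

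Levy asks that the *least* class solution be a set. This is equivalent. If a set solution exists, the intersection of all set solutions is a solution, by monotonicity. It is least among class solutions too, since a class solution meets a set solution in a set solution.

**Theorem 3** (Levy). *In the base theory, without choice:*

**(a)** *Broad Infinity, Full Broad Infinity, Broad Derivation Set and Injective Broad Set Generation are equivalent.*

**(b)** *Powerset + Mahlo's principle, Powerset + Broad Supgeneration, and Broad Set Generation are equivalent.*

By Theorem 2, all seven are therefore equivalent if every ordinal has a WISC.

We use two observations.

First, under Powerset, $\Gamma$ and $\Delta$ take sets to sets. Also, for each set $Y\subseteq C$ we can then form the set
$$\operatorname{Ar}(Y)=\bigcup_{j\in J}L(j)\ \cup\ \bigcup\{K(j,u,i): j\in J,\ u:L(j)\to Y,\ i\in I(j,u)\}.$$

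Second, consider a closure condition of the form
$$\emptyset\in Y,\quad\text{and}\quad c(x,i,v,p)\in Y\ \text{ for all } x\in Y,\ i\in I(x),\ v:K(x,i)\to Y,\ p\in P(x,i,v). \tag{3}$$
It says $\Gamma(Y)\subseteq Y$ for a rubric with $J=\{0,1\}$. The index $0$ contributes one plate, with no entries and result $\emptyset$. For the index $1$, take $L(1)=\{0\}$ and read $x$ as $u(0)$.

### Proof of (a)

**Injective Broad Set Generation implies both forms of Broad Infinity.** Both closure conditions have the form (3), with singletons for the unused index sets. The results $\emptyset$ and $\langle x,v\rangle$, or $\emptyset$ and $\langle x,\langle i,v\rangle\rangle$, determine their plates. So the rubrics are injective.

**Either form of Broad Infinity implies Broad Derivation Set.** Assume Broad Infinity, and hence Powerset. Put $o_\alpha=\bigcup_{\beta<\alpha}\Delta(o_\beta)$. By induction and monotonicity, this is an increasing chain of functions.

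Let $o$ be its union. For $d\in\operatorname{dom}o$, let the *stage* $s(d)$ be the least $\alpha$ with $d\in\operatorname{dom}o_\alpha$. The entries of $d$ have smaller stage than $d$. If they all have stage at most $\gamma$, then $s(d)\le\gamma+1$.

It suffices to bound all stages by an ordinal $\kappa$, since then $\Delta(o_\kappa)\subseteq o_{\kappa+1}=o_\kappa$. Let $X$ be closed for
$$F(x)=\{\|x\|\}\cup\operatorname{Ar}(\operatorname{ran}o_{\|x\|}).$$
For $x\in X$ and $g:F(x)\rightharpoonup X$, put $x\cdot g=\langle x,y\rangle\in X$, where $y$ extends $g$ to $F(x)$ by the value $\emptyset$. By (1), $\|x\cdot g\|>\|x\|$, and $\|x\cdot g\|\ge\|b\|$ for all $b\in\operatorname{ran}g$.

By recursion on the stage, we define $e(d)\in X$ with $s(d)\le\|e(d)\|$. For $d=\langle j,u,i,v,p\rangle$, put
$$x_1=\emptyset\cdot(e\circ u),\qquad x_2=x_1\cdot(e\circ v),\qquad e(d)=x_2\cdot\emptyset .$$
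This threefold nesting follows Levy's encoding of derivations, but here $e$ need not be injective and is never decoded. We check the definition and the bound:

- $x_1$ is defined because $\operatorname{dom}u=L(j)\subseteq F(\emptyset)$.
- By induction, the values of $u$ have stage at most $\|x_1\|$. Hence $\operatorname{dom}v=K(j,o\circ u,i)\subseteq F(x_1)$, and $x_2$ is defined.
- All entries of $d$ now have stage at most $\|x_2\|$. So $s(d)\le\|x_2\|+1\le\|e(d)\|$.

Thus $\sup_{x\in X}\|x\|$ bounds all stages.

Now assume Full Broad Infinity instead. Taking $I(x)=\{0\}$ gives Broad Infinity with the constructor $\langle x,\langle0,y\rangle\rangle$ in place of $\langle x,y\rangle$. The proofs of Powerset, Infinity and (1), and the argument just given, use only three properties of the constructor. It is injective, its value is never $\emptyset$, and $y$ belongs to the transitive closure of its value. So they apply unchanged.

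**Broad Derivation Set implies Injective Broad Set Generation.** Given an injective rubric, let $o$ be the least solution of $\Delta(o)\subseteq o$, which is a set. Since $\Delta(o)$ is also a solution, $\Delta(o)=o$. Let $o'$ be the restriction of $o$ to those $d$ that are the only preimage of $o(d)$.

Suppose $d\in\operatorname{dom}\Delta(o')$ and $o(d')=o(d)$. Injectivity of $r$ gives $o_*d'=o_*d$. As the entries of $d$ lie in $\operatorname{dom}o'$, this forces $d'=d$. So $\Delta(o')\subseteq o'$. Hence $o'=o$, that is, $o$ is injective.

Every plate $w$ with entries in $\operatorname{ran}o$ is therefore $o_*d$ for $d=(o^{-1})_*w$, and its result is $o(d)$. Thus $\Gamma(\operatorname{ran}o)\subseteq\operatorname{ran}o$. ∎

### Proof of (b)

**Powerset and Mahlo's principle imply Broad Supgeneration.** This is the Bounding Lemma.

**Powerset and Broad Supgeneration imply Broad Set Generation.** Put $Y_\alpha=\bigcup_{\beta<\alpha}\Gamma(Y_\beta)$, and take a limit ordinal $\kappa$ from Broad Supgeneration for $A_\alpha=\operatorname{Ar}(Y_\alpha)$. Let $\langle j,u,i,v,p\rangle$ be a plate with entries in $Y_\kappa$.

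We bound stages twice, as in §2.2. Since $\operatorname{dom}u\subseteq A_0$, the values of $u$ lie in some $Y_\alpha$ with $\alpha<\kappa$. Then $\operatorname{dom}v\subseteq A_\alpha$, so all entries lie in some $Y_\beta$ with $\beta<\kappa$. The result of the plate is in $\Gamma(Y_\beta)\subseteq Y_\kappa$. Hence $\Gamma(Y_\kappa)\subseteq Y_\kappa$.

**Broad Set Generation implies Powerset and Mahlo's principle.** Powerset follows from (a) and §2.1. Given $h$, consider this condition of the form (3) on a set $Y\subseteq\mathrm{Ord}$:
$$0\in Y,\quad\text{and}\quad p\in Y\ \text{ whenever }\alpha\in Y,\ v:\alpha\to Y,\ p\le\max(\alpha+1,h(\alpha),\sup v).$$
Broad Set Generation gives such a set $Y$. Taking $v$ to be the zero function shows that $Y$ is a limit ordinal closed under $h$. Taking arbitrary $v$ shows that it is regular. ∎
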